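\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sh}{S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
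\DeclareMathOperator{\dv}{div}

\title[Singularities of the Harmonic Ricci Flow]{Singularities of the Harmonic Ricci Flow without the Type I Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Matteo proved that blow-ups of a Type I harmonic Ricci flow at a singular point subconverge to a non-trivial gradient shrinking soliton. On closed manifolds we remove the Type I assumption, in every dimension and for every closed target. The limit soliton may then be singular. We show that its singular set has codimension at least $2$, $3$ or $4$, according to how the product of the coupling constant and the least energy of a harmonic two-sphere in the target compares with $2\pi$ and $4\pi$. The main tools are an invariance property of the pointed Nash entropy and a slicing theorem for the coupled flow.
\end{abstract}

\maketitle

\section{Introduction}

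Shrinking solitons are the expected models for the singularities of a geometric flow, and a singularity analysis begins by showing that they appear after rescaling. We take this step for the harmonic Ricci flow of M\"uller \cite{Mul}. This flow evolves a metric $g(t)$ on a manifold $M^n$, $n\ge2$, and a map $\phi(t)$ from $M$ to a closed Riemannian manifold $(N,\gamma)$ by
\begin{equation}\label{hrf}
\partial_t g=-2\Ric+2\alpha(t)\nabla\phi\otimes\nabla\phi,\qquad \partial_t\phi=\tau_g\phi ,
\end{equation}
where $\tau_g\phi$ is the tension field and $\nabla\phi\otimes\nabla\phi=\phi^*\gamma$. We write $\cS=\Ric-\alpha\nabla\phi\otimes\nabla\phi$, $\Sh=\tr\cS$ and $Q=|\Rm|+|\nabla\phi|^2+|\nabla^2\phi|$. A point $p$ is \emph{singular} for a flow on $[0,T)$ if $|\Rm|$ is unbounded on $U\times[0,T)$ for every neighbourhood $U$ of $p$.

For Ricci flows obeying the Type I bound $|\Rm|\le C/(T-t)$, blow-ups converge to gradient shrinking solitons \cite{Nab,EMT}, which are non-flat at singular points \cite{EMT}. Di Matteo \cite{DM} proved the same for complete Type I solutions of \eqref{hrf} with $\alpha$ non-increasing and bounded away from zero, extending work of Shi \cite{Shi} and of Guo, Huang and Phong \cite{GHP}. For closed Ricci flows, Bamler \cite{Bam1,Bam2,Bam3} removed the Type I assumption at the price of a singular set of codimension four in the limit. Some singular set is unavoidable \cite{Sto}. Kunikawa and Sakurai \cite{KS} extended his heat kernel estimates and his quantitative stratification to a class of flows containing \eqref{hrf}, but not his regularity theory.

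Our aim is to remove the Type I assumption for the coupled flow. Here the map can support singularities of codimension less than four. Let $N$ be the unit sphere $S^2$ and let $\alpha$ be constant.
\begin{itemize}
\item For $\alpha<\frac12$, the metric $(1+|w|^2)^{-2\alpha}|dw|^2$ on $\mathbb C$ and the inverse stereographic projection form a static solution \cite{CG}. Its blow-down is the flat cone of angle $2\pi(1-2\alpha)$.
\item For $\alpha<1$, the three-dimensional cone $dr^2+(1-\alpha)r^2g_{S^2}$ and the radial projection form a static solution \cite{BV}.
\end{itemize}
Both cones are shrinking solitons with potential $r^2/4$. To account for them, let $E_N$ be the infimum of $\frac12\int|\nabla u|^2$ over non-constant harmonic maps $u\colon S^2\to N$, with $E_N=\infty$ if there are none. Put $\alpha_T=\lim_{t\nearrow T}\alpha(t)$ and
\begin{equation}\label{defd}
d=\begin{cases}2&\text{if }\alpha_TE_N<2\pi,\\ 3&\text{if }2\pi\le\alpha_TE_N<4\pi,\\ 4&\text{if }\alpha_TE_N\ge4\pi.\end{cases}
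\end{equation}
Since $E_{S^2}=4\pi$, the two thresholds are exactly the values at which the examples cease to exist.

Without a curvature bound, blow-ups must be centred by a heat kernel. Let $K(x,t;y,s)$ be the heat kernel of $\square=\partial_t-\Delta$. A \emph{conjugate heat kernel based at $(p,T)$} is a limit $(4\pi(T-t))^{-n/2}e^{-f}$ of the functions $K(p,t_i;\cdot,\cdot)$ for some $t_i\nearrow T$. Such limits exist by parabolic regularity. Our main result is the following.

\begin{theorem}\label{main}
Let $(g(t),\phi(t))$, $t\in[0,T)$, $T<\infty$, solve \eqref{hrf} on a closed connected manifold $M^n$, with $\alpha$ non-increasing and $\alpha_T>0$. Fix a conjugate heat kernel based at $(p,T)$, with potential $f$. Given $\lambda_j\to\infty$, put $(g_j,\phi_j,f_j)(t)=(\lambda_jg,\phi,f)(T+t/\lambda_j)$. After passing to a subsequence, there are a connected, possibly incomplete, manifold $(X^n,g_\infty)$, a map $\phi_\infty\colon X\to N$, a function $f_\infty$ and a constant $W\le0$ which solve the soliton equations
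\[
\cS+\nabla^2f_\infty=\tfrac12g_\infty,\qquad \tau_{g_\infty}\phi_\infty=d\phi_\infty(\nabla f_\infty),\qquad \Sh+|\nabla f_\infty|^2=f_\infty-W
\]
with coupling constant $\alpha_T$, and which have the following properties.
\begin{itemize}
\item[(a)] For every $t<0$ there are embeddings $\psi_j$ of an exhaustion of $X$ into $M$ such that $\psi_j^*(g_j,\phi_j,f_j)(t)\to(|t|g_\infty,\phi_\infty,f_\infty)$ in $C^\infty_{loc}$. No mass is lost: $\int_X(4\pi)^{-n/2}e^{-f_\infty}dg_\infty=1$.
\item[(b)] The singular set has codimension at least $d$, in the following sense. Let $r_X(x)$ be the supremum of all $r\le1$ such that $B(x,r)$ is relatively compact in $X$ and $Q\le r^{-2}$ on it. Then for all $\Lambda,\e>0$ and $\sigma\in(0,1)$,
\[
\Vol\{f_\infty\le\Lambda,\ r_X<\sigma\}\le C(\Lambda,\e)\,\sigma^{d-\e}.
\]
\item[(c)] If $p$ is singular, then $W<0$ and $X$ is not isometric to $\R^n$. Otherwise the limit is the Gaussian soliton.
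\item[(d)] If $n<d$, or if the flow is of Type I, then $X$ is complete. In that case the flows $(g_j,\phi_j)$ converge on $(-\infty,0)$, in the pointed Cheeger--Gromov sense, to the associated soliton solution in canonical form. The base points can be taken equal to $p$ whenever $\Sh(p,t)\le C/(T-t)$.
\end{itemize}
\end{theorem}

For closed $M$, parts (c) and (d) contain the main theorem of \cite{DM}. If the sectional curvature of $N$ is at most $\kappa$, where $\kappa\geq0$, then $E_N\ge4\pi/\kappa$ by the Gauss--Bonnet formula. So $d=4$ as soon as $\alpha_T\ge\kappa$, and in particular for all non-positively curved targets. When $d=4$, the limit is smooth at every singularity of a three-dimensional flow, whatever the blow-up rate. For long time existence on surfaces with large coupling, see \cite{BR}.

Theorem \ref{main} rests on an estimate for the smooth flow. It involves the spacetime distance $d^*$ of Section \ref{prelim} and the regularity scale $\rho$ of Section \ref{epsreg}, which is comparable to the parabolic curvature scale.

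\begin{theorem}\label{cover}
For a flow as in Theorem \ref{main}, let $d'=\min\{d,n+1\}$. For every $\e>0$ there is $C$ such that the following holds for all $(x_0,t_0)\in M\times[T/2,T)$ and all $r,\sigma\in(0,1/C)$. The set of points $(x,t)\in B^*((x_0,t_0),r)$ with $t\le t_0$ and $\rho(x,t)<\sigma r$ can be covered by $C\sigma^{-(n+2-d')-\e}$ balls of radius $C\sigma r$ for the distance $d^*$.
\end{theorem}

\begin{remark}
We do not treat non-compact $M$, which \cite{DM} allows in the Type I case. We also do not prove that the two cones above arise at the first singular time of a closed flow.
\end{remark}

The plan of the proof, which combines stratification with $\e$-regularity at almost symmetric points, is Bamler's \cite{Bam3}. The idea of slicing by level sets of a splitting map and controlling its Jacobian is due to Cheeger and Naber \cite{CN}. Harmonic spheres play a similar role for the harmonic map flow \cite{LW}. The regularity results of \cite{Bam3} are proved for the Ricci flow only, and we do not use them. We work on the smooth part of a limit and control it through the invariance of the entropy.

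Section \ref{prelim} collects the results that we quote. Section \ref{epsreg} contains an $\e$-regularity theorem and the construction of limits, and Section \ref{symm} studies their symmetries. The slicing theorem is proved in Section \ref{slicing}, Theorem \ref{cover} in Section \ref{partial}, and Theorem \ref{main} in Section \ref{proofmain}.

From now on the flow is fixed. The constants $c,C$ may depend on it, and further dependences are indicated. We only consider base times in $[T/4,T)$ and scales below a small fixed $r_*$.

\section{Preliminary Results on Harmonic Ricci Flow}\label{prelim}

\subsection{Evolution Equations and Entropy}
Write $\nabla_u\phi=d\phi(\nabla u)$, and call $u$ \emph{caloric} if $\square u=0$. By \cite{Mul},
\begin{equation}\label{boxS}
\square\Sh=2|\cS|^2+2\alpha|\tau_g\phi|^2-\dot\alpha|\nabla\phi|^2 ,
\end{equation}
so $\Sh\ge-C$. If $\square u$ and $\square h$ are constant, the Bochner and Bianchi formulas give
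\begin{equation}\label{bochner}
\square\ip{\nabla h}{\nabla u}=-2\ip{\nabla^2h}{\nabla^2u}-2\alpha\ip{\nabla_h\phi}{\nabla_u\phi},\qquad
\square\Delta u=2\ip{\cS}{\nabla^2u}-2\alpha\ip{\tau_g\phi}{\nabla_u\phi}.
\end{equation}
In particular $\square|\nabla u|\le0$.

For $s=t-\tau<t$ put $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s=(4\pi\tau)^{-n/2}e^{-f}dg_s$, and let $\E_{x,t;s}$ denote integration against this probability measure. Then $\frac d{ds}\E_{x,t;s}v=\E_{x,t;s}\square v$. Define
\[
\cN_{x,t}(\tau)=\E_{x,t;s}f-\tfrac n2,\qquad \cW_{x,t}=(\tau\cN_{x,t})',\qquad D_{x,t}(y,s)=W_1(\delta_y,\nu_{x,t;s}),
\]
where $W_1$ is the Wasserstein distance of $g(s)$. The function $D_{x,t}(\cdot,s)$ is $1$-Lipschitz.

We have $\partial_tg\ge-2\Ric$, and the M\"uller quantity $2\alpha|\tau_g\phi-d\phi(V)|^2-\dot\alpha|\nabla\phi|^2$ is non-negative. So the following facts, which go back to Perelman and to \cite{HN,Bam1}, hold by \cite[Sections 2--5]{KS}. We omit the subscripts.

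\begin{itemize}
\item[(F1)] $\cN$ and $\cW$ are non-increasing, $\cN(0+)=0$, $\cN\ge\cW$, $\Var f\le C$, and
\[
\tau\E[|\nabla f|^2+\Sh]=\tfrac n2+\cW-\cN,\qquad
\cW'\le-2\tau\,\E\big[|\cS+\nabla^2f-\tfrac g{2\tau}|^2+\alpha|\tau_g\phi-\nabla_f\phi|^2\big].
\]
Moreover $\cW\ge-C$, by the logarithmic Sobolev inequality of $(M,g(0))$.
\item[(F2)] $\tau(2\Delta f-|\nabla f|^2+\Sh)+f-n\le0$ and $K\le C\tau^{-n/2}$.
\item[(F3)] $W_1(\nu_{x,t;s},\nu_{x',t';s})$ is non-decreasing in $s$, and $\nu\{D>R\}\le Ce^{-R^2/9\tau}$.
\item[(F4)] $\Var v\le2\tau\E|\nabla v|^2$ and $\E|v-\E v|\le C\sqrt\tau\,\E|\nabla v|$.
\end{itemize}
By (F1), $\E\Sh\le n/2\tau$ and $\tau\E|\nabla f|^2\le C$. An integration by parts gives $\E|\nabla f|^4\le C\E|\nabla^2f|^2$. Hence \eqref{boxS} and (F1) imply
\begin{equation}\label{L2}
r^2\int_{t-Rr^2}^{t-r^2/R}\E_{x,t;s}\big[|\cS|^2+|\nabla^2f|^2+|\nabla f|^4\big]ds\le C(R).
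\end{equation}

As in \cite{FL}, let $d^*((x,t),(x',t'))$ be the infimum of all $r$ such that $|t-t'|\le r^2$ and $W_1(\nu_{x,t;s},\nu_{x',t';s})\le r$ at $s=\max\{t,t'\}-r^2$. The last condition is void if $s<0$. By (F3), $d^*$ satisfies the triangle inequality, is at most $d_t$ on a time-slice, and satisfies $d^*((x,t),(y,s))\le\max\{\sqrt\tau,D_{x,t}(y,s)\}$. Its balls are denoted by $B^*$. We need two more facts, from \cite[Section 4]{KS} and \cite[Theorem 1.3]{KoS} respectively.
\begin{itemize}
\item[(F5)] $|\tau\cN'|\le C$, and $|\cN_{x,t}(r^2)-\cN_{x',t'}(r^2)|\le Cd^*/r$ if $d^*=d^*((x,t),(x',t'))\le r/2$.
\item[(F6)] $(\E_{x,t;s}v)^2\le e^{d_t^2(x,x')/2\tau}\,\E_{x',t;s}[v^2]$ for $v\ge0$.
\end{itemize}

\subsection{Heat Kernel Estimates}
For the Ricci flow, versions of the next estimates are in \cite{Bam1}.

\begin{lemma}\label{hk}
Let $v\ge0$.
\begin{itemize}
\item[(a)] $K(x,t;y,s)\le C\tau^{-n/2}\exp(-D_{x,t}^2(y,s)/C\tau)$.
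\item[(b)] For $s<t\le t_0$,
\[
\E_{x,t;s}v\le\sqrt2\exp\Big(\frac{(D_{x_0,t_0}(x,t)+C\sqrt{t_0-t})^2}{4(t-s)}\Big)\|v\|_{L^2(\nu_{x_0,t_0;s})}.
\]
\item[(c)] If $\square v\le0$ and $p\ge1$, then $\|v\|_{L^p(\nu_{x,t;t-\tau})}\le C(p)\|v\|_{L^2(\nu_{x,t;t-5p\tau})}$.
\item[(d)] If $d^*((x,t),(x',t'))\le r$ and $s=t-9r^2$, then $\E_{x',t';s}v\le C\|v\|_{L^2(\nu_{x,t;s})}$. Moreover, $|u(x',t')-u(x,t)|^2\le Cr^2\,\E_{x,t;s}|\nabla u|^2$ for caloric $u$.
\item[(e)] Every time-slice of $B^*((x,t),r)$ has volume at most $Cr^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $K(x,t;y,s)=a\tau^{-n/2}$, and put $x_0=x$ and $t_i=s+4^{-i}\tau$. Suppose $K(x_i,t_i;y,s)\ge2^{-i}a\tau^{-n/2}$, and apply the reproduction formula at time $t_{i+1}$. By (F2) and (F3), the set where $D_{x_i,t_i}>C2^{-i}\sqrt{\tau(i+\log(C/a))}$ contributes at most half of this lower bound. So its complement contains a point $x_{i+1}$ satisfying the same bound with $i+1$ in place of $i$. The short time decay of $K$ off the diagonal forces $x_i\to y$. Summing the distances and using the monotonicity of $W_1$ gives $D_{x,t}(y,s)\le C\sqrt{\tau\log(C/a)}$.

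(b) Average (F6) over the points $x'$ with $D_{x_0,t_0}(x',t)\le C\sqrt{t_0-t}$. They carry at least half of the mass of $\nu_{x_0,t_0;t}$.

(c) Integrate the $p$-th power of (b), using (F3).

(d) At time $t-r^2$ we have $D_{x,t}\le D_{x',t'}+r$. Integrate (b) against $\nu_{x',t';t-r^2}$, using (F3). Then take $v=|u-u(x,t)|$ and use (F4).

(e) Since $\cN\le0$, there is $y$ such that $u=K(\cdot,\cdot;y,t-20r^2)$ satisfies $u(x,t)\ge cr^{-n}$. By (d), with the two points exchanged, and by (F2), we have $u(x,t)^2\le Cr^{-n}u$ on the ball. Thus $u\ge cr^{-n}$ there. On the other hand $\int u\,dg\le C$, because $\Sh\ge-C$.
\end{proof}

By (a), every function or measure $F\ge0$ satisfies
\begin{equation}\label{tails}
\int_{t-4r^2}^{t-r^2}\E_{x,t;s}F\,ds\le Cr^{-n}\sum_{l\ge0}e^{-4^l/C}\int_{B^*((x,t),2^lr)}F\,dg\,ds .
\end{equation}

\subsection{Quantitative Stratification}
Suppose $t\ge\e^{-1}r^2$ and put $I=[t-\e^{-1}r^2,t-\e r^2]$. We call $(x,t)$ \emph{$(\e,r)$-static} if $r^2\int_I\E_{x,t;s}|\cS|^2ds\le\e$. We call it \emph{weakly $(k,\e,r)$-split} if there are functions $y_1,\dots,y_k$ on $M\times I$ with
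\[
r^{-1}\int_I\E_{x,t;s}|\square y_a|\,ds\le\e,\qquad r^{-2}\int_I\E_{x,t;s}|\ip{\nabla y_a}{\nabla y_b}-\delta_{ab}|\,ds\le\e .
\]
The next result is the quantitative stratification theorem of \cite{KS}, which extends \cite[Proposition 11.2]{Bam3}. In those papers the symmetric points satisfy further conditions, such as almost self-similarity. Dropping these only shrinks the set to be covered.

\begin{theorem}\label{strat}
Let $1\le k\le n$ and $0<\sigma<\e<1$. Consider the points of $B^*((x_0,t_0),r)\cap\{t\le t_0\}$ which, for no $r'\in(\sigma r,\e r)$, are either weakly $(k+1,\e,r')$-split, or both $(\e,r')$-static and weakly $(k-1,\e,r')$-split. These points can be covered by $C(\e)\sigma^{-k-\e}$ balls of radius $2\sigma r$ for $d^*$.
\end{theorem}

\section{$\e$-Regularity and Regular Limits}\label{epsreg}

A \emph{blow-up sequence} consists of the rescaled flows $(r_j^{-2}g,\phi)(t_j+r_j^2t)$ with base points $(x_j,0)$, where $r_j\to0$. Along it $\Sh\ge-o(1)$. We pass to subsequences freely, so we may assume that the coupling functions converge locally uniformly on $(-\infty,0]$ to a constant $\alpha\ge\alpha_T$. We usually omit the index $j$. We write $K,f,\nu_t,\E_t,\cN,\cW,D$ for the objects based at $(x_j,0)$, and $\tau=-t$. Convergence of flows means locally uniform convergence together with all spatial derivatives. Under a local bound for $Q$, these derivatives are controlled by \cite[Appendix A]{Mul}.

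Let $P(x,t;r)=B_t(x,r)\times([t-r^2,t+r^2]\cap[0,T))$, and let $P^-(x,t;r)$ be its part with times at most $t$.

\subsection{The $\e$-Regularity Theorem}

\begin{lemma}\label{world}
Suppose $\Sh(x,t-\sigma)\le A/\sigma$ for $0<\sigma\le\tau$. Then the potential based at $(x,t)$ satisfies $f(x,t-\tau)\le A$. Moreover $d^*((x,t),(x,t-\tau))\le C(A)\sqrt\tau$ and $\Vol B_{t-\tau}(x,C(A)\sqrt\tau)\ge c\tau^{n/2}$.
\end{lemma}

\begin{proof}
The equation $\partial_\tau f=\Delta f-|\nabla f|^2+\Sh-n/2\tau$ and (F2) give $\partial_\tau(\sqrt\tau f)\le\frac12\sqrt\tau\Sh$. This proves the first claim. Lemma \ref{hk}(a) then gives $D_{x,t}(x,t-\tau)\le C(A)\sqrt\tau$, hence the second. The ball carries half of the mass of $\nu$, and $K\le C\tau^{-n/2}$, which gives the third.
\end{proof}

In particular, a bound for $Q$ on $P^-(x,t;r)$ yields a lower bound for the injectivity radius.

\begin{lemma}\label{flat}
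If a blow-up sequence satisfies $\sup_{P^-(x_j,0;R)}Q\to0$ for every $R$, then it converges to $\R^n$ with a constant map, and $\cN(\tau)\to0$ for every $\tau$.
\end{lemma}

\begin{proof}
The limit is complete and flat, and has Euclidean volume growth by Lemma \ref{world}. So it is $\R^n$. By Lemma \ref{world} and (F3), the kernels converge to a positive solution of the backward heat equation with mass one, which concentrates at the base point as $\tau\to0$. This solution is the Gaussian. The bounds for $\cN$ and $\Var f$ in (F1) allow us to pass to the limit in $\E_tf$.
\end{proof}

For a constant $\e_0>0$ to be chosen now, define the \emph{regularity scale}
\[
\rho(x,t)=\sup\{r\le r_*:\cN_{x,t}(r^2)\ge-\e_0\}.
\]

\begin{proposition}\label{eps}
There are $\e_0,c>0$ with the following properties.
\begin{itemize}
\item[(a)] If $\cN_{x,t}(r^2)\ge-2\e_0$, then $Q\le(cr)^{-2}$ and $\rho\ge cr$ on $B^*((x,t),cr)$, and this ball contains $P(x,t;c^2r)$.
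\item[(b)] If $Q\le r^{-2}$ on $P^-(x,t;r)$, then $\rho(x,t)\ge cr$.
\end{itemize}
\end{proposition}

\begin{proof}
We follow \cite[Section 10]{Bam1}. We claim that, for some $\e_1>0$, the conditions $r\le\e_1$ and $\cN_{x,t}(r^2)\ge-\e_1$ imply $Q(x,t)\le(\e_1r)^{-2}$.

Otherwise there are points and scales $r_j\le1/j$ with $\cN(r_j^2)\ge-1/j$ and $Q\ge j^2r_j^{-2}$. As long as there is a point at the same or an earlier time, within $d^*$-distance $\sqrt{j/Q}$, at which $Q$ is more than four times larger, we move to it. This process stops, and the total displacement is $o(r_j)$. Blow up at the final points so that $Q(x_j,0)=1$. By (F5) and monotonicity, $\cN(\tau)\to0$ for all $\tau$. By Lemma \ref{world} and a continuity argument in time, $Q\le4$ on $P^-(x_j,0;R)$ for every $R$ and large $j$. So the flows converge to a complete ancient flow with $Q\le4$.

Since $\tau\cN$ is concave, also $\cW\to0$. By (F1) the limit satisfies $\cS+\nabla^2f=g/2\tau$ and $\tau_g\phi=\nabla_f\phi$. As $\nabla^2f$ is bounded on each time-slice, $\nabla f$ is complete and the limit is self-similar. Thus $\tau\sup Q(\cdot,-\tau)$ does not depend on $\tau$. Letting $\tau\to0$ shows $Q\equiv0$, which contradicts $Q(x_j,0)=1$. This proves the claim.

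Put $\e_0=\e_1/4$. Part (b) follows from Lemma \ref{flat} by contradiction. In (a), the claim and (F5) give $Q\le Cr^{-2}$ on a ball $B^*((x,t),c_1r)$. By Lemma \ref{world} and continuity in time, each point of $B^*((x,t),c_1r/2)$ has a parabolic neighbourhood of any radius $r'\le c_2r$ within $d^*$-distance $Cr'$ of it. Now apply (b) and decrease $c$.
\end{proof}

\subsection{The Regular Limit}
For a blow-up sequence, let $\Omega_j(\sigma)=\{t\le0,\ \rho\ge\sigma\}\cap B^*((x_j,0),1/\sigma)$. Each point of this set has a parabolic neighbourhood of radius $c\sigma$ with bounded geometry. By Lemma \ref{hk}(e), boundedly many of these neighbourhoods cover $\Omega_j(\sigma)$.

The usual patching and diagonal argument (compare \cite[Section 9]{Bam2}) therefore produces a limit spacetime $\cR$, which may be empty. It has time-slices $\cR_t$, $t\le0$, and a time vector field $\partial_t$, and it carries a solution of \eqref{hrf} with constant coupling. The convergence is realised by time-preserving embeddings of an exhaustion of $\cR$. Every compact set is mapped into some $\Omega_j(\sigma)$, and every $\Omega_j(\sigma)$ lies in the image of a fixed compact set for large $j$. We call $\cR$ the \emph{regular limit}. It has the following properties.

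\begin{itemize}
\item[(R1)] By (F5), $\cN_{x,t}(\theta)$ converges to a continuous function $\cN_\infty(x,t;\theta)$ on $\cR\times(0,\infty)$. By Proposition \ref{eps}, a point with $\cN_\infty(\cdot\,;\sigma^2)>-2\e_0$ has a relatively compact parabolic neighbourhood of radius $c\sigma$. Hence a curve of finite length in space and time, along which $\cN_\infty(\cdot\,;\sigma^2)\ge-\e_0$ for a fixed $\sigma$, stays in a compact subset of $\cR$.
\item[(R2)] For $t<0$ the kernels converge to a solution $K\ge0$ of the conjugate heat equation. Put $\cR^+=\{t<0,\ K>0\}$. By the strong maximum principle, a path that starts in $\cR^+$ and does not move forward in time stays in $\cR^+$.
\end{itemize}
If $\square u_j$ is a bounded constant, and $u_j(x_j,0)$ and $\E_t|\nabla u_j|^2$ are bounded for each $t$, then $u_j$ is locally bounded by Lemma \ref{hk}(d). So it subconverges on $\cR$.

\section{Self-Similar, Static and Split Limits}\label{symm}

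Let $\beta(t)$ be an affine function and let $\square h$ be constant. Put
\[
\Xi=\beta\cS+\nabla^2h+\tfrac12\dot\beta g,\qquad \xi=\beta\tau_g\phi-\nabla_h\phi,\qquad e(\beta,h)=|\Xi|^2+\alpha|\xi|^2 .
\]
From \eqref{boxS} and \eqref{bochner} we obtain, for caloric $u$,
\begin{align}
\square\big(\beta^2\Sh+2\beta\Delta h-|\nabla h|^2\big)&=2e(\beta,h)-\tfrac n2\dot\beta^2-\beta^2\dot\alpha|\nabla\phi|^2,\label{id1}\\
\square\big(\beta\Delta u-\ip{\nabla h}{\nabla u}\big)&=2\ip{\Xi}{\nabla^2u}-2\alpha\ip{\xi}{\nabla_u\phi}.\label{id2}
\end{align}
In what follows, $I$ denotes an arbitrary compact interval in $(-\infty,0)$.

\begin{definition}
A blow-up sequence is called
\begin{itemize}
\item \emph{self-similar with entropy $W$} if $\cN(\tau)\to W$ for every $\tau>0$;
\item \emph{static} if $\E_t\Sh\to0$ for every $t<0$;
\item \emph{$k$-split} if there are caloric functions $y=(y_1,\dots,y_k)$ on $M\times[-T_j,0]$, $T_j\to\infty$, vanishing at the base point, whose Gram matrix $A_{ab}=\ip{\nabla y_a}{\nabla y_b}$ satisfies $\E_tA\to\mathrm{Id}$ for every $t<0$.
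\end{itemize}
\end{definition}

By \eqref{id1}, $\int_I\E_te(1,0)\,dt\to0$ in the static case and $\int_I\E_te(0,y_a)\,dt\to0$ in the split case. Since $\E_t\Sh$ is monotone, a sequence is static as soon as $\int_I\E_t|\Sh|\,dt\to0$ for all $I$.

\subsection{Splitting Maps}

\begin{lemma}\label{liouville}
Let $v_j$ be Lipschitz functions such that $\square v_j$ is a measure. Suppose $\int_I\E_t|\square v_j|\,dt\to0$ for all $I$, and $\limsup_j\|v_j\|_{L^2(\nu_t)}\le C(1+|t|)^{1/4}$ for all $t<0$. Then a subsequence converges to a constant in $L^1(\nu_t)$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Let $u$ be caloric with $u=v_j$ at time $-R$. Then $\E_t|v_j-u|\le\int_{-R}^t\E_s|\square v_j|\,ds\to0$. We have $\Var_tu=2\int_t^0\E_s|\nabla u|^2ds$, and the integrand is non-increasing. So for large $j$,
\[
\Var_tu\le\frac{|t|}R\Var_{-R}u\le C|t|R^{-1/2}.
\]
Also $\E_tu$ does not depend on $t$. Let $j\to\infty$ and then $R\to\infty$.
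\end{proof}

In a $k$-split sequence, $|\square A_{ab}|\le e(0,y_a)+e(0,y_b)$, and $|\nabla y|$ is bounded in every $L^p(\nu_t)$ by Lemma \ref{hk}(c). Lemma \ref{liouville} and interpolation give
\begin{equation}\label{ALp}
\|A-\mathrm{Id}\|_{L^p(\nu_t)}\to0\quad\text{for all }p<\infty,\text{ locally uniformly in }t<0 .
\end{equation}

\begin{lemma}\label{weakstrong}
If the base points of a blow-up sequence are weakly $(k,\e_j,1)$-split with $\e_j\to0$, then a subsequence is $k$-split.
\end{lemma}

\begin{proof}
Fix $R$, and let $y$ be the weak splitting map. Choose times $s_j\in[-R-1,-R]$ and $s_j'\to0$ at which the Gram matrix of $y$ tends to $\mathrm{Id}$ in $L^1(\nu)$. Subtracting a constant and using (F4), we may assume that $y\to0$ in $L^2(\nu_{s_j'})$. For $\zeta\in\R^k$,
\[
\frac d{dt}\E_te^{i\zeta\cdot y}=\E_t\big[(i\zeta\cdot\square y+|\nabla(\zeta\cdot y)|^2)e^{i\zeta\cdot y}\big].
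\]
Hence $\E_{s_j}e^{i\zeta\cdot y}=e^{-|s_j||\zeta|^2}+o(1)$. The law of $y$ is thus asymptotically Gaussian, and $\Var_{s_j}(\zeta\cdot y)\ge2|s_j||\zeta|^2-o(1)$.

Let $y'$ be caloric with $y'=y$ at time $s_j$. This variance equals $2\int_{s_j}^0\E_t|\nabla(\zeta\cdot y')|^2dt$. The integrand is non-increasing, with initial value $|\zeta|^2+o(1)$. So it tends to $|\zeta|^2$ for each $t\in[-R,0)$. Now polarise, subtract $y'(x_j,0)$, and let $R\to\infty$ slowly.
\end{proof}

\subsection{Soliton Potentials}
Consider a self-similar sequence. By concavity of $\tau\cN$, also $\cW(\tau)\to W$. Choose $T_j\to\infty$ so slowly that $\cN(T_j)\to W$ and $T_j(\cN-\cW)(T_j)\to0$. In the spirit of \cite{HJ}, define $h$ by
\[
\square h=-\cN(T_j)-\tfrac n2,\qquad h=\tau f\ \text{ at time }-T_j .
\]

\begin{lemma}\label{potential}
We have $\int_I\E_te(\tau,h)\,dt\to0$. Moreover $h-\tau f$ and its gradient tend to zero in $L^2(\nu_t)$, locally uniformly in $t$. On $\cR^+$ we have $h=\tau f$, $\Sh\ge0$ and
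\begin{equation}\label{soliton}
\cS+\nabla^2f=\frac g{2\tau},\qquad\tau_g\phi=\nabla_f\phi,\qquad\tau(\Sh+|\nabla f|^2)=f-W .
\end{equation}
The set $\cR^+$ is a union of components of $\cR\cap\{t<0\}$.
\end{lemma}

\begin{proof}
Since $\E_t\Delta h=\E_t\ip{\nabla h}{\nabla f}$, (F1) gives
\[
\E_t\big[\tau^2\Sh+2\tau\Delta h-|\nabla h|^2\big]=\tau\big(\tfrac n2+\cW-\cN\big)(\tau)-\E_t|\nabla h-\tau\nabla f|^2 .
\]
Integrating \eqref{id1} with $\beta=\tau$ from $-T_j$ to $t$, we get
\[
\E_t|\nabla h-\tau\nabla f|^2+2\int_{-T_j}^t\E_se(\tau,h)\,ds\le T_j(\cN-\cW)(T_j)\to0 .
\]
Also $\E_t[h-\tau f]=\tau(\cN(T_j)-\cN(\tau))\to0$, so (F4) gives the $L^2$ convergence.

On $\cR^+$ this yields $h=\tau f$ and the first two equations in \eqref{soliton}. The equation for $f$ then becomes $\partial_tf=|\nabla f|^2$, and the third equation follows from $\square(\tau f)=-W-\frac n2$. Since $h$ is finite on all of $\cR$, the open set $\cR^+$ is closed in $\cR\cap\{t<0\}$.
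\end{proof}

\subsection{Invariance of the Entropy}
The next result shows that the symmetries cannot carry a regular point into the singular set.

\begin{proposition}\label{invariance}
On $\cR^+\times(0,\infty)$, the function $\cN_\infty(x,t;\theta)$ is constant along the integral curves of
\begin{itemize}
\item $\partial_t$, if the sequence is static;
\item $\nabla y_1,\dots,\nabla y_k$, if it is $k$-split;
\item $\tau\partial_t-\nabla h-\theta\partial_\theta$, if it is self-similar.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(\beta,h)$ stand for $(1,0)$, $(0,y_a)$ or $(\tau,h)$. Put $s(t)=t-\theta$ in the first two cases and $s(t)=(1+\theta)t$ in the third, so that $\beta(t)s'(t)=\beta(s)$. Consider $F(x,t)=\cN_{x,t}(t-s(t))$ and $V=\beta\partial_t-\nabla h$.

Fix $(x,t)$. Let $f_x$ be the potential of $\nu_{x,t;s}$, and let $u$ be caloric with $u=f_x$ at time $s$. The first derivatives of $-\int K\log K\,dg_s$ with respect to the base point agree at $(x,t)$ with those of $u$. Its derivative with respect to $s$ is $-\E_{x,t;s}[|\nabla f_x|^2+\Sh]$. Hence
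\[
VF=\big(\beta\Delta u-\ip{\nabla h}{\nabla u}\big)(x,t)-\beta(s)\,\E_{x,t;s}[|\nabla f_x|^2+\Sh]-\tfrac n2\dot\beta .
\]
Integration by parts gives $\E_{x,t;s}[\beta\Delta u-\ip{\nabla h}{\nabla u}]=\E_{x,t;s}[\beta|\nabla f_x|^2-\Delta h]$. By \eqref{id2},
\[
VF=2\int_s^t\E_{x,t;s'}\big[\ip\Xi{\nabla^2u}-\alpha\ip\xi{\nabla_u\phi}\big]ds'-\E_{x,t;s}\tr\Xi .
\]
By \eqref{id1}, $2\int_s^t\E_{x,t;s'}e(0,u)\,ds'\le\E_{x,t;s}|\nabla f_x|^2\le C/(t-s)$. Therefore
\[
|VF|^2\le\frac C{t-s}\int_s^t\E_{x,t;s'}e(\beta,h)\,ds'+C\,\E_{x,t;s}e(\beta,h).
\]
We integrate against $d\nu_t(x)\,dt$ and use the reproduction formula. This gives $\int_I\E_t|VF|^2dt\to0$. So the continuous limit of $F$ satisfies $VF=0$ on $\cR^+$ in the sense of distributions, and it is constant along the integral curves of $V$.
\end{proof}

Suppose now that the sequence is self-similar, static and $k$-split, and put
\[
q=4(h-W\tau)-|y|^2 .
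\]

\begin{lemma}\label{cone}
On $\cR^+$ we have $\cS=0$ and $\tau_g\phi=0$. The fields $\nabla y_a$ are parallel and orthonormal, $\nabla_{y_a}\phi=\nabla_q\phi=0$, and
\[
\ip{\nabla q}{\nabla y_a}=0,\qquad|\nabla q|^2=4q,\qquad\nabla^2q=2\Big(g-\sum_ady_a^2\Big),\qquad\partial_ty=0,\qquad\partial_tq=0 .
\]
The function $\cN_\infty$ is constant along $\frac14\nabla q+\theta\partial_\theta$. The fields $\nabla y_a$ and $\nabla q$ are complete on each $\cR_t^+$, and the integral curves of $\partial_t$ exist for all $t<0$.
\end{lemma}

\begin{proof}
By (F4), the quadratic form $v\mapsto2\tau\E_t|\nabla v|^2-\Var_tv$ is non-negative. On $y_a$ it tends to zero, since $\Var_ty_a=2\int_t^0\E_s|\nabla y_a|^2ds\to2\tau$. By the Cauchy--Schwarz inequality, its pairing of $y_a$ with any test function on $\cR_t^+$ also tends to zero. As $\E_ty_a=0$, this gives $2\tau(\Delta y_a-\ip{\nabla f}{\nabla y_a})=-y_a$ on $\cR^+$.

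The three quantities $e$ vanish on $\cR^+$. So $\nabla^2y_a=0$, $\nabla^2h=g/2$, $\ip{\nabla h}{\nabla y_a}=y_a/2$ and, by \eqref{soliton}, $|\nabla h|^2=h-W\tau$. The stated identities follow. Since $\frac14\nabla q=\nabla h-\frac12\sum y_a\nabla y_a$, the field $\frac14\nabla q+\theta\partial_\theta$ is a combination, with smooth coefficients, of the fields in Proposition \ref{invariance}. So it annihilates $\cN_\infty$. Completeness follows from (R1) and the last claim of Lemma \ref{potential}.
\end{proof}

\section{A Slicing Theorem}\label{slicing}

For a blow-up sequence put $U_\Lambda=\{-2\le t\le-1,\ D\le\Lambda\}$. When $k=0$, we regard $\R^k$ as a point of measure one.

\begin{proposition}\label{slice}
Consider a self-similar and $k$-split sequence with $k\ge n-3$, and let $\Lambda,\delta>0$. For large $j$ there are sets $Z_j\subset\R^k\times[-2,-1]$ of measure at most $\delta$ with the following properties. Call $(x,t)\in U_\Lambda$ \emph{good} if $(y(x,t),t)\notin Z_j$.
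\begin{itemize}
\item[(i)] At good points, $f\le h/\tau+1\le C(\Lambda)$.
\item[(ii)] Suppose $k\ge n-2$. For any good points and any scales $r_j\to0$, the blow-up sequence based at these points with these scales is static, and it is $k$-split by an invertible affine transform of $y$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: two measures.} We work on $M\times[-4,-\frac12]$, where $K\le C$. Since $\square K=-2\Delta K+\Sh K$, estimate \eqref{L2} shows that
\[
\mu'=\big(|\square K|^2+|\nabla K|^4+\Sh^2K\big)\,dg\,dt
\]
has mass at most $C$.

Let $\omega=dy_1\wedge\dots\wedge dy_k$ and $J=|\omega|=\sqrt{\det A}$. In a time-dependent orthonormal frame, $\square\,dy_a=-\alpha(\nabla\phi\otimes\nabla\phi)(dy_a)$. The endomorphism $\nabla\phi\otimes\nabla\phi$ acts non-negatively on $k$-forms, and the other terms in $\square\omega$ contain two Hessians. So Kato's inequality gives, uniformly in $\eta>0$,
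\[
\square\sqrt{J^2+\eta^2}\le C(1+\tr A)^{k-1}|\nabla^2y|^2\le-C\,\square(1+\tr A)^k .
\]
By \eqref{ALp}, the integral of the right-hand side against $d\nu_t\,dt$ tends to zero, and $\E_tJ\to1$. Letting $\eta\to0$, we see that $\square J$ is a signed measure with $\int_I\E_t|\square J|\,dt\to0$. Thus
\[
\mu=K\Big(\sum_ae(0,y_a)+|\square J|\Big)\,dg\,dt
\]
has mass at most $\eta_j^2$, for some $\eta_j\to0$.

\emph{Step 2: the exceptional set.} For $(x,t)\in U_\Lambda$ put $A(r)=\E_{x,t;t-r^2}A$ if $r\le1$, and $A(r)=A(1)$ if $r\ge1$. Let $G(r)=\sqrt{\det A(r)}$. By \eqref{bochner}, $A(r)$ is non-decreasing as a quadratic form. By \eqref{ALp} and Lemma \ref{hk}(b), $A(r)\to\mathrm{Id}$ for each fixed $r$, uniformly on $U_\Lambda$. For a large constant $L$, consider the conditions
\begin{align}
\mu'(B^*((x,t),r))&\le Lr^{n-3/2}&&\text{for all }r>0,\label{good1}\\
\mu(B^*((x,t),r))&\le\eta_jG(15r)r^n&&\text{for all }r>0.\label{good2}
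\end{align}
The second is imposed only if $k\ge n-2$. Let $Z_j$ be the image under $(y,t)$ of the set of points of $U_\Lambda$ at which an imposed condition fails.

If $L$ and $j$ are large, a condition can fail only for $r<1/15$. By Lemma \ref{hk}(d), applied to the functions $\zeta\cdot y$, the map $y$ sends $B^*((x,t),5r)$ into a translate of the ellipsoid $CrA(15r)^{1/2}B_1$. So the image of this ball under $(y,t)$ has measure at most $CG(15r)r^{k+2}$, and $G\le2$. We apply Vitali's covering lemma to each condition separately. Since $k+2\ge n-1$, and $k+2\ge n$ when \eqref{good2} is imposed, we obtain $|Z_j|\le C/L+C\eta_j$. Fix $L$ so that this is at most $\delta$ for large $j$.

\emph{Step 3: proof of (i).} At a good point, \eqref{tails} and \eqref{good1} give, for $r\le\frac12$,
\begin{equation}\label{super}
r^2\int_{t-4r^2}^{t-r^2}\E_{x,t;s}\big[|\square K|^2+|\nabla K|^4+\Sh^2K\big]ds\le CLr^{1/2}.
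\end{equation}
Summing the resulting bounds for $\square K$ over dyadic scales, we get
\begin{equation}\label{holder}
|K(x,t)-\E_{x,t;t-r^2}K|\le C\sqrt L\,r^{1/4}.
\end{equation}
Fix $r$ and put $s=t-r^2$. By Lemmas \ref{potential} and \ref{hk}(b), we have $|h|\le C(\Lambda)$ on $U_\Lambda$ and $\E_{x,t;s}|f-h/|s||\to0$ uniformly on $U_\Lambda$. Also $\E_{x,t;s}h=h(x,t)+O(r^2)$. Jensen's inequality and \eqref{holder} now give
\[
K(x,t)\ge(4\pi\tau)^{-n/2}\exp\big(-h(x,t)/\tau-C(\Lambda)r^2-o(1)\big)-C\sqrt L\,r^{1/4}.
\]
Choosing $r$ small in terms of $\Lambda$ and $L$ proves (i).

\emph{Step 4: proof of (ii).} Blow up at good points with scales $r_j\to0$. We write $\tilde\nu$ and $\tilde\E$ for the new measures and integrals, and we keep the letter $K$ for the old kernel, regarded as a function. By \eqref{super},
\begin{equation}\label{Kconst}
\int_I\tilde\E_t\big[|\square K|^2+|\nabla K|^4+\Sh^2K\big]dt\to0 .
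\end{equation}
By Lemma \ref{liouville}, $K$ converges in $L^1(\tilde\nu_t)$ to a constant. This constant is positive by \eqref{holder} and (i). So $\Sh\to0$ in measure. With \eqref{L2}, this shows that the new sequence is static.

It remains to show that, for every small $\e>0$ and all large $j$,
\begin{equation}\label{transf}
A(r)\ge(1-\e)A(2r)\quad\text{at all good points and for all dyadic }r .
\end{equation}
Indeed, \eqref{transf} and the monotonicity of $A(r)$ show that $r_j^{-1}A(r_j)^{-1/2}y$, minus its value at the new base point, is a $k$-splitting.

Suppose \eqref{transf} fails along a subsequence. At an offending point let $r_j$ be the largest dyadic scale at which it fails. Then $r_j\to0$, and we blow up at these points and scales. After a rotation of $y$, the matrix $A(2r_j)$ is diagonal, with entries $\sigma_a^2$ where $2\ge\sigma_1\ge\dots\ge\sigma_k>0$. Put $\tilde y_a=y_a/(r_j\sigma_a)$. Let $\tilde A$ be its Gram matrix and $\tilde J=J/G(2r_j)$ its Jacobian. Then $\tilde\E_{-4}\tilde A=\mathrm{Id}$.

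Since \eqref{transf} holds at all larger scales, $G(Rr_j)\le CR^{C\e}G(2r_j)$ for $R\ge1$. For the same reason, and by Lemma \ref{hk}(c),
\begin{equation}\label{growth}
\|\nabla\tilde y\|_{L^p(\tilde\nu_t)}\le C(p)(1+|t|)^{C\e},\qquad\int_I\tilde\E_te(0,\tilde y_a)\,dt\le C(I).
\end{equation}
For $a<k$ we have $G(2r_j)\le C\sigma_a\sigma_k\le C\sigma_a^2$. Hence \eqref{good2} and \eqref{tails} give
\[
\int_I\tilde\E_t\Big[K|\square\tilde J|+K\sum_{a<k}e(0,\tilde y_a)\Big]dt\le C(I)\eta_j\to0 .
\]

Let $w$ be either $\tilde J$ or an entry $\tilde A_{ab}$ with $a<k$. Since $|\square\tilde A_{ab}|\le2\sqrt{e(0,\tilde y_a)e(0,\tilde y_b)}$, in both cases $\int_I\tilde\E_t[K|\square w|]\,dt\to0$. By \eqref{growth}, $w$ is bounded in $L^2$ and $\nabla w$ is bounded in $L^{4/3}$, with respect to $d\tilde\nu_t\,dt$ on $I$. So by \eqref{Kconst},
\[
\square(Kw)=K\square w+w\square K-2\ip{\nabla K}{\nabla w}
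\]
tends to zero in $L^1$. If $\e$ is small, \eqref{growth} also gives the growth condition of Lemma \ref{liouville}. Hence $Kw$, and therefore $w$, converges in measure at every time to a constant that does not depend on the time.

By \eqref{growth}, all these functions are uniformly integrable. The normalisation at $t=-4$ thus gives $\tilde A_{ab}\to\delta_{ab}$ for $a<k$. Then $\tilde A_{kk}-\tilde J^2\to0$ in measure. So $\tilde A_{kk}$ converges to a constant as well, and this constant is $1$. Therefore $\tilde\E_{-1}\tilde A\to\mathrm{Id}$, which contradicts the failure of \eqref{transf} at $r_j$.
\end{proof}

\section{Partial Regularity}\label{partial}

For $m\in\{2,3,4\}$ with $m\le n+1$, consider the following statement.
\begin{itemize}
\item[$(*_m)$] A self-similar sequence has $W\ge-\e_0$ if it is $(n+3-m)$-split, or if it is static and $(n+1-m)$-split.
\end{itemize}

\begin{lemma}\label{reduction}
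The statement $(*_m)$ implies Theorem \ref{cover} with $m$ in place of $d'$.
\end{lemma}

\begin{proof}
Let $k=n+2-m$. We claim that the following holds for small $\e$. If $r'\le\e$ and $(x,t)$ is weakly $(k+1,\e,r')$-split, or $(\e,r')$-static and weakly $(k-1,\e,r')$-split, then $\rho(x,t)\ge\e r'$.

Otherwise Lemma \ref{weakstrong} gives a blow-up sequence which is $(k+1)$-split, or static and $(k-1)$-split, and has $\rho(x_j,0)\to0$. By Proposition \ref{eps}, $\cN(\tau)<-2\e_0$ for each $\tau$ and large $j$. The functions $\cN$ subconverge to a bounded monotone function, which has a limit $W\le-2\e_0$ as $\tau\to0$. Rescaling further by factors that tend to zero slowly preserves the static and split conditions, and makes the sequence self-similar with entropy $W$. This contradicts $(*_m)$.

By the claim, the points with $\rho<\e\sigma r$ belong to the set in Theorem \ref{strat}, which provides the covering.
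\end{proof}

\subsection{Codimensions One and Two}
In this subsection we assume that
\begin{equation}\label{hyp}
k=n-1,\qquad\text{or}\qquad k=n-2\ \text{ and }\ \alpha_TE_N\ge2\pi .
\end{equation}

\begin{lemma}\label{smoothslice}
Consider a static and $k$-split sequence. Suppose that, for every $R$ and large $j$, we have $\rho(\cdot,0)\ge\frac12$ on $\{y(\cdot,0)=0\}\cap B_0(x_j,R)$. Then $\cN(\tau)\to0$ for every $\tau$.
\end{lemma}

\begin{proof}
The base points converge to a point of $\cR_0$. Let $X_0$ be its component. By Lemma \ref{world} and (R2), the points of $\cR$ immediately below $X_0$ belong to $\cR^+$. By continuity, the fields $\nabla y_a$ are parallel and orthonormal on $X_0$, annihilate $\phi$, and preserve $\cN_\infty$. They are complete by (R1). Hence $X_0=\R^k\times\Sigma$, where $\Sigma=\{y=0\}$.

By the implicit function theorem, every point of $\Sigma$ is a limit of points of $\{y(\cdot,0)=0\}$ at bounded distance from $x_j$. So $\cN_\infty(\cdot\,;\frac14)\ge-\e_0$ on $\Sigma$, and $\Sigma$ is complete by (R1). Since $\partial_t$ preserves $\cN_\infty$, the flow on $X_0$ extends to all negative times. It satisfies $\cS=0$ and $\tau_g\phi=0$. Thus our sequence converges, on every $P^-(x_j,0;R)$, to a complete time-independent solution on $\R^k\times\Sigma$. By Lemma \ref{world}, $\Sigma$ has Euclidean volume growth.

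If $k=n-1$, then $\Sigma=\R$, and $\cS=0$ shows that $\phi$ is constant. If $k=n-2$, then $\Sigma$ is a surface of Gauss curvature $\frac\alpha2|\nabla\phi|^2\ge0$ with quadratic area growth. Such a surface is conformal to $\mathbb C$, and its total curvature is strictly less than $2\pi$ (see \cite{SST}). So $\phi\colon\mathbb C\to N$ is harmonic with energy less than $2\pi/\alpha\le E_N$. By \cite{SU} it extends to a harmonic map on $S^2$, which must be constant. In both cases $Q\equiv0$ in the limit, and Lemma \ref{flat} applies.
\end{proof}

\begin{proposition}\label{codim2}
Under \eqref{hyp}, a self-similar, static and $k$-split sequence has $W\ge-\e_0$.
\end{proposition}

\begin{proof}
Fix $\Lambda_0$ such that $\nu_t\{D\le\Lambda_0\}\ge\frac12$ for $t\in[-2,-1]$. We have $q\le C_0^2$ on $U_{\Lambda_0}$ for some $C_0$. Apply Proposition \ref{slice} with $\Lambda=\Lambda_0+C_0+2$ and a small $\delta$.

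\emph{Good points are regular.} We claim that $\rho\ge c_1$ at all good points of $U_{\Lambda-1}$, where $c_1>0$ does not depend on $j$. Otherwise there are such points with $\rho=\rho_j\to0$. Suppose that the level set of $(y,t)$ through the current point contains a point within distance $\rho_j^{-1/2}\rho$ whose regularity scale is less than $\rho/2$, where $\rho$ is the current scale. Then we move to that point, and we repeat this as long as possible. The process stops, and the total displacement is at most $2\rho_j^{1/2}$. So the final points are good. We blow up there, at the scale $\rho$. By Proposition \ref{slice}(ii), Lemma \ref{smoothslice} applies and gives $\cN(1)\to0$. But $\cN(1)=-\e_0$ by the definition of $\rho$. This proves the claim.

\emph{There is a good point in $U_{\Lambda_0}$.} This is clear if $k=0$. For $k\ge1$, let $m_t=y_*(\det A\cdot\nu_t)$ and $V_a=\sum_b(\operatorname{adj}A)_{ab}\nabla y_b$. Since $V_a(\chi\circ y)=\det A\cdot(\partial_a\chi)\circ y$ for test functions $\chi$ on $\R^k$,
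\[
\Big|\int\partial_a\chi\,dm_t\Big|\le\|\chi\|_\infty\,\E_t|\dv V_a-\ip{\nabla f}{V_a}| .
\]
By \eqref{ALp} and the $L^2$ bounds for $\nabla^2y$ and $\nabla f$, the last factor has bounded integral over $[-2,-1]$. Choose a time $t=t_j$ at which it is at most $C$, and at which the slice $Z_{j,t}$ has measure at most $3\delta$. The embedding $BV(\R^k)\subset L^{k/(k-1)}$ gives $m_t(Z_{j,t})\le C\delta^{1/k}$. By \eqref{ALp},
\[
\nu_t\{y\in Z_{j,t}\}\le C\delta^{1/k}+o(1).
\]
This is less than $\frac12$ if $\delta$ is small, so a good point exists.

\emph{Conclusion.} By the claim and Proposition \ref{slice}(i), these good points converge to a point $(x,t)\in\cR^+$. Let $x(\sigma)$, $\sigma\ge0$, be the integral curve of $-\frac14\nabla q$ starting at $x$. By Lemma \ref{cone} it preserves $y$ and has length $\sqrt{q(x)}\le C_0$. So each $x(\sigma)$ is a limit of points of $U_{\Lambda-1}$ lying in the same level sets of $(y,t)$ as our good points. These points are good. Lemma \ref{cone} and the claim give
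\[
\cN_\infty(x,t;e^\sigma c_1^2)=\cN_\infty(x(\sigma),t;c_1^2)\ge-\e_0 .
\]
By (F5), the left-hand side tends to $W$ as $\sigma\to\infty$.
\end{proof}

By \eqref{ALp}, no sequence is $(n+1)$-split. So Proposition \ref{codim2} proves $(*_2)$, and Theorem \ref{cover} holds with exponent $2$.

This has two consequences for every blow-up sequence. First, by Lemma \ref{hk}(e), the sets $\{\rho<\sigma\}$ and $\{K<\sigma\}$ have small $\nu_t\,dt$-measure in each region $\{t\in I,\ D\le\Lambda\}$ when $\sigma$ is small. Together with (F3), this gives
\begin{equation}\label{full}
\nu_t(\cR_t^+)=1\quad\text{for almost every }t<0 .
\end{equation}
Second,
\begin{equation}\label{splitstatic}
\text{every $(n-1)$-split sequence is static.}
\end{equation}
Indeed, $\cR^+$ then carries $n-1$ parallel orthonormal fields, so it is flat and $0\le\Sh=-\alpha|\nabla\phi|^2$. By \eqref{full}, $\Sh\to0$ in measure, and \eqref{L2} upgrades this to convergence in $L^1$.

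If $\alpha_TE_N\ge2\pi$, then Proposition \ref{codim2} and \eqref{splitstatic} prove $(*_3)$. So in this case Theorem \ref{cover} holds with exponent $3$.

\subsection{Codimension Three}

\begin{proposition}\label{codim3}
Let $n\ge3$ and $\alpha_TE_N\ge4\pi$. Then a self-similar, static and $(n-3)$-split sequence has $W=0$.
\end{proposition}

\begin{proof}
By \eqref{full} and Lemma \ref{cone}, $\cR^+$ contains a point with $q>0$, and the flows in that lemma move it to every value of $(y,q,t)$ with $q>0$ and $t<0$. Consider the box
\[
\mathcal B=\{(z,b,t):|z|\le1,\ 1\le b\le2,\ -2\le t\le-1\}\subset\R^{n-3}\times\R\times\R .
\]
Since $(y,q,t)$ is a submersion where $q>0$, for large $j$ each value in $\mathcal B$ is attained in the $j$-th flow at a point where $f\le2$. Here we used that $h/\tau=(q+|y|^2)/4\tau+W$. By Lemma \ref{hk}(a), we can fix $\Lambda$ such that $f\le2$ and $t\in[-2,-1]$ imply $D\le\Lambda-1$.

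By Theorem \ref{cover} with exponent $3$, the set $U_\Lambda\cap\{\rho<\sigma\}$ is covered by $C\sigma^{-(n-1)-1/2}$ balls of radius $C\sigma$ centred in $U_\Lambda$. By Lemma \ref{hk}(b)--(d), $y$ and $q$ oscillate by at most $C\sigma$ on each of these balls. So the image of this set under $(y,q,t)$ has measure at most $C\sigma^{-(n-1)-1/2}\sigma^n=C\sigma^{1/2}$. Take $\sigma$ small, and apply Proposition \ref{slice} with $\delta$ small. By Sard's theorem we can choose $(z_j,b_j,t_j)\in\mathcal B$ outside this image such that $(z_j,t_j)\notin Z_j$, and such that $z_j$ and $(z_j,b_j)$ are regular values of $y$ and $(y,q)$ at time $t_j$.

Let $Y_j=\{y=z_j,\ q\le b_j,\ D\le\Lambda\}$ at time $t_j$. All its points are good. So $f\le2$ and $D\le\Lambda-1$ on $Y_j$, by Proposition \ref{slice}(i). Hence $Y_j$ is a compact three-manifold with non-empty boundary $L_j=Y_j\cap\{q=b_j\}$, and $\chi(L_j)=2\chi(Y_j)$ is even.

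On $L_j$ we have $\rho\ge\sigma$ and $f\le2$. By the implicit function theorem, the surfaces $L_j$ subconverge smoothly to a closed surface $L\subset\{y=z,\ q=b\}\subset\cR_t^+$, diffeomorphic to $L_j$ for large $j$. Let $\hat g=b^{-1}g|_L$. By Lemma \ref{cone}, the flows of $\nabla y_a$ and $\nabla q$ embed
\[
\big(\R^{n-3}\times(0,\infty)\times L,\ dy^2+dr^2+r^2\hat g\big),\qquad r=\sqrt q,
\]
isometrically into $\cR_t^+$, and on this set $\phi$ depends only on the factor $L$. The equations $\tau_g\phi=0$ and $\cS=0$ say that $\phi$ is harmonic on $(L,\hat g)$, and that $\hat g$ has Gauss curvature $1+\frac\alpha2|\nabla\phi|^2_{\hat g}$.

The universal cover of each component of $L$ is therefore a sphere. By the Gauss--Bonnet formula, the lift of $\phi$ has energy less than $4\pi/\alpha\le E_N$, so it is constant. Thus $\hat g$ has curvature $1$, and $\Area(L,\hat g)=2\pi\chi(L)$. Since $\chi(L)$ is positive and even, this area is at least $4\pi$. Finally $f=(|y|^2+r^2)/4\tau+W$, so
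\[
1\ge\nu_t(\cR_t^+)\ge e^{-W}\frac{\Area(L,\hat g)}{4\pi}\ge e^{-W}.
\]
As $W\le0$, we conclude that $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
The cases $d'=2$ and $d'=3$ were settled above. If $d'=4$, then $(*_4)$ follows from Proposition \ref{codim3}, \eqref{splitstatic} and Proposition \ref{codim2}. Now apply Lemma \ref{reduction}.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let the given kernel be the limit of the kernels based at $(p,t_i)$. Its Nash entropy is monotone and bounded, so it has a limit $W$ as $\tau\to0$. Choose $i=i(j)$ so large that $\lambda_j(T-t_{i(j)})\to0$, and that the rescaled kernel based at $(p,t_{i(j)})$ is asymptotic to the given one, with its entropy and all spatial derivatives, on compact intervals of $(-\infty,0)$. The blow-up sequence with base points $(p,t_{i(j)})$ and scales $\lambda_j^{-1/2}$ is then self-similar with entropy $W$, and its limiting coupling constant is $\alpha_T$. It differs from $(g_j,\phi_j)$ by a time shift that tends to zero. Let $(X,g_\infty,\phi_\infty,f_\infty)$ be the time-slice $\cR^+_{-1}$. The soliton equations hold by Lemma \ref{potential}.

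\emph{Proof of (a).} By \eqref{soliton}, the field $V=\partial_t-\nabla f$ on $\cR^+$ preserves $g/\tau$, $\phi$ and $f$, and $\tau|\nabla f|^2\le f-W$. By Proposition \ref{invariance} it also preserves $\cN_\infty(\cdot\,;\sigma^2\tau)$ for each $\sigma$. By (R1), its integral curves exist for all $t<0$. So its flow identifies every slice $\cR_t^+$ with $(X,|t|g_\infty,\phi_\infty,f_\infty)$. This flow preserves $\nu_t$, so \eqref{full} shows that $X$ has mass one.

\emph{Proof of (b).} Put $\rho_\infty=\sup\{r\le1:\cN_\infty(\cdot,-1;r^2)\ge-\e_0\}$ on $X$. Proposition \ref{eps} gives $r_X\ge c\rho_\infty$. The flow of $V$ carries $\{f_\infty\le\Lambda,\ \rho_\infty<\sigma\}$ to a subset of each $\cR_t^+$, $t\in[-2,-1]$. By Lemma \ref{hk}(a), these subsets consist of limits of points with $\rho<2\sigma$ at $d^*$-distance at most $C(\Lambda)$ from the base point. Theorem \ref{cover} and Lemma \ref{hk}(e) bound their spacetime volume, and hence
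\begin{equation}\label{volX}
\Vol\{f_\infty\le\Lambda,\ \rho_\infty<\sigma\}\le C(\Lambda,\e)\sigma^{d'-\e}.
\end{equation}
This proves (b) if $d'=d$.

Suppose $n<d$, so that $n<d'$. By Proposition \ref{eps}, $\rho_\infty$ is comparable to $\rho_\infty(x)$ on $B(x,c\rho_\infty(x))$, and by Lemma \ref{world} this ball has volume at least $c\rho_\infty(x)^n$. The function $\sqrt{f_\infty-W}$ is $\frac12$-Lipschitz. So \eqref{volX} forces $\rho_\infty\ge c(\Lambda)$ on $\{f_\infty\le\Lambda\}$. These sublevel sets are therefore compact. This proves (b) in the remaining case $d'<d$, and it shows that $X$ is complete whenever $n<d$.

\emph{$X$ is connected.} The $L^1$ Poincar\'e inequality in (F4) passes to compactly supported Lipschitz functions on $X$. Let $X'$ be a component, and consider
\[
v=\mathbf 1_{X'}\,\chi_1\big(\cN_\infty(\cdot,-1;\sigma^2)\big)\,\chi_2(f_\infty/\Lambda).
\]
Here $\chi_1$ equals $1$ on $[-\e_0,0]$ and vanishes below $-\frac32\e_0$, while $\chi_2$ equals $1$ below $1$ and vanishes above $2$. The function $v$ has compact support. By (F5), (F1) and \eqref{volX},
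\[
\int_X|\nabla v|\,d\nu_{-1}\le C(\Lambda)\sigma^{1/2}+C/\Lambda .
\]
Letting $\sigma\to0$ and then $\Lambda\to\infty$, we find that $\mathbf 1_{X'}$ is constant. So $X'=X$.

\emph{Proof of (c).} Suppose $W>-\e_0$. Then $\cN_{p,t_i}(r^2)\ge-\e_0$ for a fixed $r>0$ and all large $i$. By Proposition \ref{eps}, $Q$ is bounded on $P(p,t_i;c^2r)$, which reaches time $T$ when $i$ is large. So $p$ is not singular. Thus $W\le-\e_0$ at singular points.

If $X$ is isometric to $\R^n$, then $\Sh\ge0$ forces $\phi_\infty$ to be constant, and the soliton equations give $f_\infty=|x-x_0|^2/4+W$. Since the mass is one, $W=0$. So $X$ is not $\R^n$ at a singular point.

If $p$ is not singular, then $|\Rm|$ is bounded near $p$. So is $|\nabla\phi|$, because $\Sh\ge-C$, and so is $|\nabla^2\phi|$, by the local derivative estimates. Lemma \ref{flat} shows that the limit is the Gaussian soliton.

\emph{Proof of (d).} Completeness for $n<d$ was shown above. For a Type I flow we have $Q\le C/(T-t)$ by \cite[Section 2.3]{DM}. Proposition \ref{eps}(b) then gives $\rho\ge c\sqrt{T-t}$, and $X$ is complete by (R1).

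When $X$ is complete, $\nabla f_\infty$ is a complete field, since it grows at most linearly. So the integral curves of $\partial_t=V+\nabla f$ exist for all $t<0$, and $\cR^+$ is the soliton solution in canonical form on $X\times(-\infty,0)$. Extending the embeddings at time $-1$ along these curves gives pointed Cheeger--Gromov convergence of the flows.

Finally, if $\Sh(p,t)\le C/(T-t)$, then Lemmas \ref{world} and \ref{hk}(a) give $D(p,-1)\le C$. So $p$ stays at bounded distance from the image of a fixed point of $X$, and it can serve as the base point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam1} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{Bam2} R. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023), 1121--1277.

\bibitem{Bam3} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

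\bibitem{BV} M. Barriola and A. Vilenkin, \emph{Gravitational field of a global monopole}, Phys. Rev. Lett. 63 (1989).

\bibitem{BR} R. Buzano and M. Rupflin, \emph{Smooth long-time existence of Harmonic Ricci Flow on surfaces}, arXiv:1510.03643.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{CG} A. Comtet and G. W. Gibbons, \emph{Bogomol'nyi bounds for cosmic strings}, Nuclear Phys. B 299 (1988).

\bibitem{DM} G. Di Matteo, \emph{Analysis of Type I singularities in the harmonic Ricci flow}, arXiv:1811.09563.

\bibitem{EMT} J. Enders, R. M\"uller and P. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011).

\bibitem{FL} H. Fang and Y. Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, arXiv:2510.12398.

\bibitem{GHP} B. Guo, Z. Huang and D. H. Phong, \emph{Pseudo-locality for a coupled Ricci flow}, Comm. Anal. Geom. 26 (2018).

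\bibitem{HJ} M. Hallgren and W. Jian, \emph{Tangent flows of K\"ahler metric flows}, arXiv:2202.06185.

\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\e$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).

\bibitem{KoS} E. Kopfer and K.-T. Sturm, \emph{Functional inequalities for the heat flow on time-dependent metric measure spaces}, arXiv:1907.06184.

\bibitem{KS} K. Kunikawa and Y. Sakurai, \emph{Almost splitting and quantitative stratification for super Ricci flow}, arXiv:2309.11882.

\bibitem{LW} F. Lin and C. Wang, \emph{Harmonic and quasi-harmonic spheres}, Comm. Anal. Geom. 7 (1999).

\bibitem{Mul} R. M\"uller, \emph{Ricci flow coupled with harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Nab} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010).

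\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981).

\bibitem{Shi} P. Shi, \emph{Singularities of connection Ricci flow and Ricci harmonic flow}, preprint.

\bibitem{SST} K. Shiohama, T. Shioya and M. Tanaka, \emph{The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge University Press, 2003.

\bibitem{Sto} M. Stolarski, \emph{Curvature blow-up in doubly-warped product metrics evolving by Ricci flow}, Mem. Amer. Math. Soc. (2024).

\end{thebibliography}

\end{document}
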